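# An equilibrium soliton phase in the deconfinement of the non-topological FL model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Friedberg–Lee (FL) model at finite temperature and density in the mean-field approximation without the Dirac sea, keeping the exact quark spectrum of the soliton field. For the parameters of Shu and Li, we prove that a lattice of solitons with bound quarks has a lower grand potential than every uniform state at every point of the deconfinement line, including $\mu=0$. The whole line therefore lies inside a non-uniform equilibrium phase. This phase also contains every deconfined point with $\mu^2\ge(228\ \mathrm{MeV})^2+(3.33\,T)^2$, so it extends to arbitrarily high density.

## I. Introduction

Bound states that survive deconfinement are one proposed explanation of the strongly interacting quark gluon plasma (sQGP) [1]. Shu and Li [2] looked for them in the FL model [3]. They found solitons between the deconfinement temperature $T_{c1}$ and the spinodal temperature $T_{c2}$, and assigned this strip to an sQGP phase. Mao, Yao and Zhao [4] had found stable solitons only below the transition.

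The solitons of Ref. [2] come from a local effective potential, and the Dirac equation is not solved in their background. Away from $T_{c1}$ they are unstable [5]: they are the critical bubbles later studied in Ref. [6]. In that approximation no soliton can be the equilibrium state, so the existence of an intermediate phase remained open.

With exact quark levels, FL bags are known to exist in vacuum [7], and cold soliton lattices have been computed in the Wigner–Seitz approximation [8]. Non-uniform phases are familiar in chiral models [9]. The closest result is that of Nickel [10], who found numerically that such a phase replaces their first-order line, which lies at finite density. In the MIT bag model, the plasma at $\mu=0$ was argued to be unstable against hadronic bubbles [11]. We know of no corresponding proof for the FL model, where the wall is dynamical and the first-order line reaches $\mu=0$.

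We say that $(T,\mu)$ is in the *soliton phase* if some periodic field has a strictly lower grand potential density than every constant field. For the parameters of Ref. [2] we prove the following.

1. At small $T$ and $\mu$, the uniform physical vacuum is the absolute minimum among all fields.
2. **The soliton phase contains an open neighbourhood of the entire deconfinement line, from $T=0$ to $\mu=0$.**
3. It contains every point on the deconfined side with $\mu^2\ge(228\ \mathrm{MeV})^2+(3.33\,T)^2$.
4. At $\mu=0$ and sufficiently high $T$, every localized planar deformation of the uniform plasma, of any amplitude, raises the grand potential.

Statement 2 is the main result. We test the uniform state with one soliton of finite amplitude, as Thies did in the Gross–Neveu model [12]. The use of scattering data and trace formulas for fermion bags goes back to Dashen, Hasslacher and Neveu [13].

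Section II sets up the model and proves statement 1. Section III treats planar solitons for the two possible boundary conditions. Section IV derives the phase diagram, and Section V is a summary.

## II. FL model and the equations

The Lagrangian is
$$
\mathcal L=\bar\psi(i\gamma_\mu\partial^\mu-g\sigma)\psi+\tfrac12(\partial\sigma)^2-U,\qquad U=\frac a{2!}\sigma^2+\frac b{3!}\sigma^3+\frac c{4!}\sigma^4+B,
$$
with $a=17.7\ \mathrm{fm}^{-2}$, $b=-1457.4\ \mathrm{fm}^{-1}$, $c=20000$ and $g=12.16$. In terms of $m=g\sigma$,
$$
U=B+A_2m^2-A_3m^3+A_4m^4,
$$
where $A_2=0.0598517\ \mathrm{fm}^{-2}$, $A_3=0.135091\ \mathrm{fm}^{-1}$ and $A_4=0.0381140$. The physical vacuum is at $M_0=2.31984\ \mathrm{fm}^{-1}$.

For $\mu\ge0$ put $y=\mu/T$ and
$$
N(E)=T\sum_\pm\ln\big(1+e^{-(E\pm\mu)/T}\big),\qquad n(E)=-N'(E)=1-\frac{\sinh(E/T)}{\cosh(E/T)+\cosh y}. \tag{1}
$$
The case $T=0$ is understood as a limit. For two flavors and three colors, a static field in a periodic box of side $L$ has the grand potential
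$$
\Omega[m]=\int d^3r\Big[\frac{|\nabla m|^2}{2g^2}+U(m)\Big]-3\,\mathrm{Tr}\,N(|H|),\qquad H=-i\boldsymbol\alpha\cdot\nabla+\gamma^0m . \tag{2}
$$
As in Ref. [2], the vacuum quark loop is omitted. The thermal $\sigma$ loop is taken there at fixed mass and only adds a constant.

For constant $m$, the density of (2) tends to the effective potential of Ref. [2],
$$
V_{\rm eff}=U-P,\qquad P(m)=\frac2{\pi^2}\int_{|m|}^\infty(E^2-m^2)^{3/2}\,n(E)\,dE .
$$
The deconfinement line is the set where $V_{\rm eff}$ has absolute minima both at $0$ and at some $M>0$. Ref. [2] replaces the trace in (2) by $\int P(m)\,d^3r$ also for non-constant fields. We do not make this replacement.

The function $n$ decreases from 1 to 0. It is the probability that $\lambda=|\mu+T\xi|$ exceeds $E$, where $\xi$ has density $1/[4\cosh^2(\xi/2)]$. Denoting this average by brackets, we have
$$
N(E)=\langle(\lambda-E)_+\rangle,\qquad \langle f(\lambda)\rangle=f(0)+\int_0^\infty f'n\,dE,\qquad \langle\xi^2\rangle=\frac{\pi^2}3,\quad\langle\xi^4\rangle=\frac{7\pi^4}{15}.
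$$

The scalar density at mass $M$ is
$$
\rho=-P'(M)=\frac{6M}{\pi^2}\int_0^\infty N\big(\sqrt{p^2+M^2}\big)\,dp .
$$
Define
$$
W(m)=U(m)-U(M)+\frac{\rho}{2M}(m^2-M^2).
$$
If $M>0$ solves the gap equation $U'(M)=-\rho$, then, with $s=m/M$,
$$
W=(1-s)^2\big[W(0)(1+2s)+A_4M^4s^2\big],\qquad W(0)=A_4M^4-\tfrac12A_3M^3. \tag{3}
$$

We first show that an equilibrium field exists. The function $f(u)=N(\sqrt u)$ is nonnegative, decreasing and convex. Treating $u<u_0/2$ and $u\ge u_0/2$ separately gives
$$
f(u)\le f(u_0)+f'(u_0)(u-u_0)+K(u_0)(u-u_0)^2,\qquad K(u_0)=\frac{4N(0)}{u_0^2}+\frac12\sup_{u\ge u_0/2}f''(u).
$$
Let $H_M$ be the Dirac operator with any constant mass $M>0$. Apply the inequality to eigenvalues $u$ of $H^2$ and $u_0$ of $H_M^2$, and sum with the squared overlaps of the eigenvectors as weights (Klein's inequality). The difference $H^2-H_M^2$ is $m^2-M^2$ plus a traceless matrix whose square is $|\nabla m|^2$. Hence
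$$
\Omega[m]-\Omega[M]\ge\int d^3r\Big[\Big(\frac1{2g^2}-C\Big)|\nabla m|^2+W(m)-C(m^2-M^2)^2\Big]. \tag{4}
$$
Here $C=12L^{-3}\sum_{\mathbf p}K(\mathbf p^2+M^2)$, and $\rho$ takes its finite-volume value.

At fixed $T$ and $\mu$, $C\to0$ as $M\to\infty$. Thus (4) bounds $\Omega$ from below and bounds minimizing sequences in the Sobolev space $H^1$. A subsequence converges in $L^4$. Along it the Dirac eigenvalues converge, with a uniform Weyl bound, so the trace converges too. The minimum of $\Omega$ is therefore attained.

At fixed $M$, both $C$ and $\rho$ tend to zero as $T,\mu\to0$, uniformly for $L\ge1$ fm. Choose for $M$ a root of the gap equation near $M_0$. The bracket in (3) is a strictly positive quadratic, because $0<W(0)<A_4M^4$. For small $C$, the right side of (4) is then positive unless $m\equiv M$. This proves statement 1.

## III. The solitons and their bound quarks in deconfinement

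Let $m(z)$ be smooth and approach a constant $M\ge0$ at least exponentially as $z\to\pm\infty$. Then $H^2$ consists of two copies each of $p_\perp^2+h_\pm$, where
$$
h_\pm=-\partial_z^2+m^2\pm m'.
$$
These partner operators have the same bound levels $M^2-\kappa_j^2$ and the same transmission amplitude $t(p)$. Integrating over $p_\perp$ gives the excess grand potential per unit area,
$$
\Sigma=\int dz\Big[\frac{m'^2}{2g^2}+U(m)-U(M)\Big]-\frac6{\pi^2}\int_0^\infty E\,N(E)\,\delta(E)\,dE. \tag{5}
$$
For $E<M$, $\delta/\pi$ counts the levels below $E^2$. For $E=\sqrt{p^2+M^2}$, $\delta$ is the phase of $t(p)$.

Put $\gamma(k)=-\ln|t(k)|\ge0$. We use the standard dispersion relation and first trace formula [14]:
$$
\delta=\sum_j2\arctan\frac{\kappa_j}p+\frac{2p}\pi\,\mathrm P\!\!\int_0^\infty\frac{\gamma(k)\,dk}{k^2-p^2},\qquad \int(M^2-m^2)\,dz=4\sum_j\kappa_j-\frac4\pi\int_0^\infty\gamma\,dk. \tag{6}
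$$
Together they give
$$
\delta=\frac1{2p}\int(M^2-m^2)\,dz+\sum_j\Big(2\arctan\frac{\kappa_j}p-\frac{2\kappa_j}p\Big)+\frac2{\pi p}\,\mathrm P\!\!\int_0^\infty\frac{k^2\gamma\,dk}{k^2-p^2}.
$$
We insert this in (5) and integrate the last term by parts in $p$:
$$
\Sigma=\int dz\Big[\frac{m'^2}{2g^2}+W\Big]-\frac{M^3}{\pi^2}\sum_j\big\langle G_{\kappa_j/M}(\lambda/M)\big\rangle-\frac6{\pi^3}\int_0^\infty\! dk\,k\gamma(k)\int_M^\infty\! dE\,n(E)\ln\Big|\frac{k+p}{k-p}\Big|. \tag{7}
$$
To specify $G_\kappa(x)$, write $\varepsilon=\sqrt{1-\kappa^2}$. In functions of $x$, $p$ will mean $\sqrt{(x^2-1)_+}$. Then $G_\kappa=0$ for $x\le\varepsilon$, and
$$
G_\kappa'(x)=\begin{cases}3\pi(x^2-\varepsilon^2),&\varepsilon\le x\le1,\\ 6\big[(p^2+\kappa^2)\arctan(\kappa/p)-\kappa p\big],&x\ge1.\end{cases}
$$

Every $G_\kappa$ is nonnegative, and so is the last integrand in (7). A single known bound level therefore gives an upper bound on $\Sigma$.

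### A. Boundary condition $m\to M>0$

Fix any point of the deconfinement line, and let $M$ be the nonzero minimum. We use $x=\lambda/M$ and $v=M/T$, and regard $n$ as a function of $x$. Our aim is a profile with $\Sigma<0$.

*The constraint on the line.* Define $D$ and $Y$ by
$$
D(0)=0,\qquad D'=2x^3-2p^3-3p,\qquad Y=\tfrac12x(x^3-p^3).
$$
Both equal $x^4/2$ for $x\le1$, and $Y'=D'+\frac32p$. For $x\ge1$, with $q=x-p\in(0,1]$,
$$
D'=\tfrac12(3q+q^3),\qquad Y'=\tfrac14(3/q+3q+2q^3).
$$
Degeneracy of the two minima gives $W(0)=P(0)-P(M)-M\rho/2$. With the gap equation, this yields
$$
\langle D\rangle=\frac{\pi^2W(0)}{M^4},\qquad \langle Y\rangle=\langle D\rangle+\frac{\pi^2\rho}{4M^3}=\pi^2\Big(\frac{A_3}{4M}-\frac{A_2}{2M^2}\Big). \tag{8}
$$
Since $\langle D\rangle>0$ and $U'(M)\le0$, we have $A_3/2A_4<M\le M_0$. Hence, on the whole line,
$$
0.0888\le\langle Y\rangle\le0.0941. \tag{9}
$$
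We need no other information about the position of the line.

*The profile.* Take $\varepsilon=3/10$, $\kappa=\sqrt{0.91}$ and $\cosh\eta=1/\varepsilon$. With $\zeta=Mz$, define $m=Ms(\zeta)$ by
$$
s=\tfrac13w(7w-4),\qquad w=\varepsilon\cosh\theta,\qquad \frac{d\theta}{d\zeta}=2(w-s)=\tfrac{14}3w(1-w),\qquad\theta(0)=0. \tag{10}
$$
Then $\theta\to\pm\eta$ and $s\to1$ exponentially as $\zeta\to\pm\infty$. The profile is a planar bag with $s(0)=-0.19$.

Define $\psi_-$ by $\psi_-'/\psi_-=\varepsilon e^{-\theta}-s$, and put $\psi_+=e^{-\theta}\psi_-$. Equation (10) gives $(\pm\partial_\zeta+s)\psi_\mp=\varepsilon\psi_\pm$, and both functions decay as $e^{-\kappa|\zeta|}$. The bag thus binds quarks with the exact energy $\sqrt{p_\perp^2+(0.3M)^2}$.

The integrals $C_j=\int_0^\eta w^j\,d\theta$ obey
$$
C_{-1}=\frac{\arccos\varepsilon}\varepsilon,\qquad C_0=\eta,\qquad jC_j=\kappa+(j-1)\varepsilon^2C_{j-2}.
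$$
For $j=-1,\dots,5$, the differences $d_j=C_j-C_{j+1}$ are
$$
2.3465253,\ \ 0.9198811,\ \ 0.3926477,\ \ 0.1860754,\ \ 0.0988441,\ \ 0.0585686,\ \ 0.0380856.
$$
Changing variables from $\zeta$ to $\theta$, we find
$$
\begin{aligned}
\int s'^2d\zeta&=\tfrac{112}{27}(49d_5-28d_4-0.41d_3+2.52d_2-0.36d_1)<2.130,\\
\int s^2(1-s)^2d\zeta&=\tfrac1{189}(2401d_5-686d_4-1127d_3+168d_2+144d_1)<0.1465,\\
\int(1-s)^2(1+2s)\,d\zeta&=\tfrac1{63}(686d_3+196d_2-63d_1+54d_0+27d_{-1})<\ell\equiv3.057 .
\end{aligned}
$$
Now $\pi^2(2.130/2g^2+0.1465A_4)<0.1262$. Writing $G=G_\kappa$, we obtain from (3), (7) and (8)
$$
\frac{\pi^2\Sigma}{M^3}<0.1262-\langle G-\ell D\rangle. \tag{11}
$$

It remains to show that (9) forces the average to exceed $0.1262$. We bound $G-\ell D$ from below using concave functions of $Y$. This reduces the whole line to two reference distributions.

*A bound for $x\ge1$.* We claim that
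$$
S\equiv G'-3D'-Aq\ge0,\qquad A=2.44 .
$$
Differentiation gives $S_p=12p\arctan(\kappa/p)-12\kappa+9q^2+Aq/x$. Put $u=p/x$ and $r=12\kappa-9-A>0$. Then
$$
\frac{d}{dp}\frac{S_p}p=(1-u^2)(1-u)\Big[\frac{r(1+u)}{u^2}-\frac{12\kappa\varepsilon^2(1+u)}{1-\varepsilon^2(1-u^2)}+\frac9{1+u}-A\Big].
$$
Each term in the bracket is smallest at $u=1$, where the sum is $2r-24\kappa\varepsilon^2+4.5-A>0.01$. So $S_p/p$ increases to its limit 0, and $S$ decreases to its limit 0. This proves the claim. Since $D'\le2q$, it follows that $G'-\ell D'\ge2.32\,q$.

*Concave lower bounds.* On $[0,1]$, the ratio $G/Y$ attains its maximum $\alpha=5.44488$ at $x_1=\varepsilon(\sqrt{33}-1)/2=0.711684$. Put $Y_1=Y(x_1)=0.128268$. Let $\Delta=\alpha Y-G\ge0$ for $x\le x_1$, and $\Delta=0$ beyond.

For $\nu\ge0$ define $F_\nu$ by $F_\nu(0)=-\nu Y_1$ and
$$
F_\nu'=\begin{cases}2(\alpha+\nu-\ell)x^3,&x<x_1,\\ 3\pi(x^2-\varepsilon^2)-2\ell x^3,&x_1<x<1,\\ 2.32\,q,&x>1.\end{cases}
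$$
Then
$$
G-\ell D\ \ge\ F_0-\Delta\ \ge\ F_{0.35}. \tag{12}
$$
The first inequality follows from the bound just proved. The second says that $\Delta+0.35Y\le0.35Y_1=0.04489$ on $[0,x_1]$. It holds at both ends, and the only interior maximum is $0.0446$, at $x\simeq0.447$.

The ratio $\phi=F_\nu'/Y'$ is positive and nonincreasing. It is constant up to $x_1$. It then decreases to $1.23$ at $x=1$, because $x_1>\sqrt3\,\varepsilon$. For $x>1$ it equals $9.28/(3q^{-2}+3+2q^2)$, which decreases from $1.16$.

*Comparison of distributions.* Let $n_0$ have parameters $(v_0,y_0)$, and let $v>v_0$. By (1), $n-n_0$ has the sign of
$$
\cosh y-(\cosh y_0-1)\frac{\sinh vx}{\sinh v_0x}-\frac{\sinh[(v-v_0/2)x]}{\sinh(v_0x/2)},
$$
which decreases in $x$. So $n-n_0$ is nonnegative before some point $x_*\in[0,\infty]$ and nonpositive after it. The same holds at $T=0$, where $n$ is a step. It also holds if $v\le v_0$ and $y_0=0$, since then $n\ge n_0$ everywhere.

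The usual single-crossing argument [15] now gives
$$
\langle F_\nu\rangle-\langle F_\nu\rangle_0=\int\phi\,Y'(n-n_0)\,dx\ \ge\ \phi(x_*)\big(\langle Y\rangle-\langle Y\rangle_0\big). \tag{13}
$$

*Two reference averages.* For $x\ge x_1$ we expand $n_0=2\sum_{j\ge1}(-1)^{j+1}\cosh(jy_0)e^{-jv_0x}$. The partial sums are alternately upper and lower bounds. With the Bessel functions $K_1$ and $K_3$,
$$
\begin{aligned}
\langle Y\rangle_0&=X-a_1+a_2-\cdots,& a_j&=3\cosh(jy_0)\,K_3(jv_0)/(jv_0),\\
\langle F_\nu\rangle_0&\ge(\alpha+\nu-\ell)X-\nu Y_1-b_1+b_2-b_3,& b_j&=2\cosh(jy_0)\,I(jv_0).
\end{aligned}
$$
Here $X=\langle x^4\rangle_0/2=(y_0^4+2\pi^2y_0^2+7\pi^4/15)/2v_0^4$. The function $I$ is the Laplace transform of the nonnegative function $2(\alpha+\nu-\ell)x^3-F_\nu'$:
$$
I(u)=\sum_{i=0}^3\frac{e^{-ux_1}Q_1^{(i)}(x_1)+e^{-u}Q_2^{(i)}(1)}{u^{i+1}}+\frac{2.32\,K_1(u)}u,
$$
$$
Q_1=2(\alpha+\nu)x^3-3\pi(x^2-\varepsilon^2),\qquad Q_2=3\pi(x^2-\varepsilon^2)-2\ell x^3-2.32x .
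$$
Substitution in these closed forms gives the following values.

| $(v_0,y_0,\nu)$ | $X$ | $a_1,\ a_2$ | $b_1,\ b_2,\ b_3$ | $\langle Y\rangle_0$ | $\langle F_\nu\rangle_0$ |
|---|---|---|---|---|---|
| $(3.65,\,0,\,0)$ | 0.12806 | 0.03946, 0.00022 | 0.16337, 0.00180, 0.00004 | between 0.0885 and 0.0889 | $>0.1441$ |
| $(5,\,1.9,\,0.35)$ | 0.10380 | 0.01700, 0.00018 | 0.11341, 0.00394, 0.00032 | $<0.0871$ | $>0.1294$ |

*The cold part of the line, $v>5$.* We use the second reference. By (9), $\langle Y\rangle>\langle Y\rangle_0$. Equations (12) and (13) then give $\langle G-\ell D\rangle>0.1294$.

*The hot part of the line, $v\le5$.* We use the first reference. Since $\phi<2.39$, equations (9) and (13) give
$$
\langle F_0\rangle>0.1441-2.39\times0.0001>0.1438 .
$$

To bound $\langle\Delta\rangle$, note first that $v>10/3$. Otherwise $n(x)\ge n_0(x/1.095)$. As $Y/x$ is increasing, this would give $\langle Y\rangle\ge1.095\times0.0885$, contrary to (9).

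With $h=\cosh vx$, the probability density of $x$ satisfies
$$
-n'(x)=\frac{v(1+h\cosh y)}{(h+\cosh y)^2}\le\frac{vh^2}{4(h^2-1)}\le\frac v4+\frac{\sqrt3}{8v^2x^3}.
$$
The first inequality is the arithmetic–geometric mean inequality for $h^2-1$ and $1+h\cosh y$. The second uses $\sinh^2u\ge u^2+u^4/3\ge2u^3/\sqrt3$.

Elementary integration gives $\int\Delta\,dx<0.01109$ and $\int\Delta\,x^{-3}dx<0.2567$. Therefore
$$
\langle\Delta\rangle<0.01109\,\frac v4+0.2567\,\frac{\sqrt3}{8v^2}<0.0161,
$$
where by convexity it suffices to check $v=10/3$ and $v=5$. Thus $\langle G-\ell D\rangle>0.1277$.

Inserting the two cases in (11), we conclude that
$$
\boxed{\ \Sigma<-10^{-4}M^3\quad\text{at every point of the deconfinement line.}\ } \tag{14}
$$

### B. Boundary condition $m\to0$

For $M=0$ there are no bound levels, and $\rho/2M$ is replaced by its limit $3\langle\lambda^2\rangle/2\pi^2$. The second trace formula [14] reads
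$$
\int(m'^2+m^4)\,dz=\frac{16}\pi\int_0^\infty k^2\gamma\,dk .
$$
With (6), it turns (7) into the exact identity
$$
\Sigma=\frac2{\pi g^2}\int_0^\infty\gamma(k)\Gamma(k)\,dk+\int dz\Big[-A_3m^3+\Big(A_4-\frac1{2g^2}\Big)m^4\Big], \tag{15}
$$
where
$$
\Gamma(k)=a+4k^2+\frac{3g^2}{\pi^2}k^2\langle\chi(\lambda/k)\rangle,\qquad \chi(x)=x^2-\Lambda(x),
$$
$$
\Lambda(x)=\int_0^x\ln\Big|\frac{1+u}{1-u}\Big|\,du=(1+x)\ln|1+x|+(1-x)\ln|1-x|\ge0 .
$$

*High density.* Let $m=\tau\varphi$, with $\varphi$ smooth and of compact support. As $\tau\to0$, the Born approximation gives $\gamma/\tau^2\to|\hat\varphi(2k)|^2/2$. The trace formulas show that the integrals with weight $1+k^2$ converge as well. We may therefore pass to the limit in (15):
$$
\frac\Sigma{\tau^2}\to\frac1{\pi g^2}\int_0^\infty|\hat\varphi(2k)|^2\,\Gamma(k)\,dk .
$$
If $\Gamma(k)<0$ for some $k$, a long wave train of wave number $2k$ and small amplitude has $\Sigma<0$. This is the Fermi-surface instability known from chiral models [9].

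Take $k=\mu$ and put $u=T\xi/\mu$. Since $\chi$ is even,
$$
\chi(\lambda/\mu)=(1+u)^2-(2+u)\ln|2+u|+u\ln|u| .
$$
The part even in $u$ is $1+u^2-2\ln2-\Lambda(u/2)$. Dropping the last term gives
$$
\Gamma(\mu)\le a+g^2T^2-\Big[\frac{3g^2}{\pi^2}(2\ln2-1)-4\Big]\mu^2 . \tag{16}
$$
The bracket is positive for every $g>5.84$, and equals $13.36$ for our coupling. Thus a profile with $\Sigma<0$ exists whenever
$$
\mu^2\ge(228\ \mathrm{MeV})^2+(3.33\,T)^2. \tag{17}
$$

*High temperature.* Let $\mu=0$, put $u=(k/2\pi T)^2$, and let $\Psi$ be the digamma function. Integrating the standard formula $\langle\ln|2\pi w+\xi|\rangle=\ln2\pi+\mathrm{Re}\,\Psi(\frac12+iw)$ over $w$ gives
$$
\langle\chi\rangle=\frac1{12u}+\ln u-2-\frac2{\sqrt u}\int_0^{\sqrt u}\mathrm{Re}\,\Psi(\tfrac12+iw)\,dw .
$$
The partial fraction series of $\Psi$ yields
$$
\mathrm{Re}\,\Psi(\tfrac12+iw)\le\Psi(\tfrac32)-\frac2{1+4w^2}+w^2\sum_{j\ge1}(j+\tfrac12)^{-3}.
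$$
Hence
$$
\langle\chi\rangle\ge\frac1{12u}+\ln u-2.073-0.277u+\frac{2\arctan(2\sqrt u)}{\sqrt u}.
$$
The last term is convex in $u$, so it lies above its tangents. We distinguish three ranges.

- For $u\le0.155$, the tangent at $1/12$ gives the lower bound $1/(12u)+\ln u+1.868-4.043u$. It is decreasing, and exceeds $-0.086$ at $u=0.155$.
- For $0.155\le u\le0.38$, the tangent at $1/4$ gives $1/(12u)+\ln u+1.639-2.561u$. This has no interior minimum and exceeds $-0.085$ at both ends.
- For $u\ge0.38$, we use $\chi\ge-0.43x^4$ (the maximum of $-\chi/x^4$ is $0.429$, near $x=1.04$). Since $\langle(\lambda/k)^4\rangle=7/(240u^2)$, this gives $\langle\chi\rangle>-0.087$.

As $3g^2/\pi^2<45$, we obtain $\Gamma\ge a+0.08k^2$.

Thus $(\Gamma-a)/T^2$ is a positive continuous function of $k/T$. It tends to $g^2$ at zero and diverges at infinity, so it has a positive lower bound. Consequently $\Gamma_{\min}=\inf_k\Gamma$ diverges as $T\to\infty$. By (6) and (15),
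$$
\Sigma\ge\int m^2\Big[\frac{\Gamma_{\min}}{2g^2}-A_3m+\Big(A_4-\frac1{2g^2}\Big)m^2\Big]dz .
$$
The bracket is positive for all $m$ once $\Gamma_{\min}>39\ \mathrm{fm}^{-2}$. This proves statement 4.

## IV. The phase diagram

We now pass from one soliton to a finite density of them. The bound obtained from (7) is continuous in the field integrals and in the bound level. We may therefore cut off the far tails of (10) and keep $\Sigma<0$. The wave trains of Section III B already have compact support.

Repeat either profile with a large period $d$. Above threshold, the Bloch momentum $p_B$ obeys
$$
\cos(p_Bd)=\frac{\cos(pd+\delta)}{|t(p)|}.
$$
At fixed $|t|$, the difference $p_Bd-(pd+\delta)$ is a bounded, odd and periodic function of $pd+\delta$, with $p_B$ constant in the gaps. Its integral against $E\,N(E)\,dE$ therefore vanishes as $d\to\infty$. Below threshold, the bands shrink to the bound levels. The grand potential density of the lattice is thus
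$$
V_{\rm eff}(M)+\frac{\Sigma+o(1)}d. \tag{18}
$$

If $M$ is an absolute minimum of $V_{\rm eff}$ and $\Sigma<0$, then (18) lies below every uniform state for large $d$. So (14) places the whole deconfinement line in the soliton phase. For a fixed lattice, both its grand potential density and $\min V_{\rm eff}$ are continuous in $(T,\mu)$, so the soliton phase is open. This proves statement 2. In the same way, (17) proves statement 3.

At all these points, the absolute minimum found in Section II is non-constant in every sufficiently large box. It lies below the uniform states by an amount proportional to the volume, which no macroscopic mixture of the two vacua can achieve.

The region in statement 3 is unbounded. Indeed, $U(m)<U(0)$ requires $m>0.5\ \mathrm{fm}^{-1}$, and for such $m$ the difference $P(0)-P(m)$ diverges uniformly with $\mu$. All sufficiently large $\mu$ are therefore on the deconfined side.

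The table compares the two phase diagrams. The critical values in the first column are those of Ref. [2].

| Region | Ref. [2] | With the exact quark spectrum |
|---|---|---|
| Small $T$ and $\mu$ | hadronic phase | uniform physical vacuum is the absolute minimum |
| Near the deconfinement line, including $\mu=0$, $T_{c1}\approx121$ MeV | first-order transition between uniform vacua | soliton phase on both sides |
| $T=50$ MeV, $283\ \mathrm{MeV}\le\mu<\mu_{c2}=375$ MeV | sQGP, inferred from unstable solitons | soliton phase |
| $T=50$ MeV, all $\mu\ge\mu_{c2}$ | quasi-free gas without solitons | soliton phase |
| $\mu=0$, sufficiently high $T$ | quasi-free gas | uniform plasma is stable against all localized planar fields |

## V. Summary

When the Dirac equation is solved in the soliton background, the mean-field FL model has a non-uniform equilibrium phase around its entire deconfinement line. At every point of that line, a lattice of explicit bags with an exactly known quark level lies below both uniform vacua. This establishes a soliton phase at deconfinement, which Shu and Li had proposed on the basis of unstable solutions. Its boundaries are not the two lines they found: it begins below $T_{c1}$, and at low temperature it continues past $\mu_{c2}$ to arbitrarily high density.

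We have not determined the optimal lattice or the width of the phase at small $\mu$. At high temperature we have excluded only planar competitors to the uniform plasma. All results concern the functional (2). Including the Dirac sea changes that functional, and is known to shrink non-uniform phases in the quark-meson model [16]. Whether the phase found here describes the sQGP of QCD remains open.

## References

[1] E. V. Shuryak and I. Zahed, Phys. Rev. C 70 (2004) 021901.

[2] S. Shu and J.-R. Li, arXiv:1003.2246.

[3] R. Friedberg and T. D. Lee, Phys. Rev. D 15 (1977) 1694; D 16 (1977) 1096.

[4] H. Mao, M. Yao and W.-Q. Zhao, Phys. Rev. C 77 (2008) 065205.

[5] G. H. Derrick, J. Math. Phys. 5 (1964) 1252.

[6] S. Zhou, S. Shu and H. Mao, arXiv:2006.08298.

[7] L. Le Treust, arXiv:1207.1017.

[8] E. Guidi and A. Drago, arXiv:2612.08357.

[9] W. Broniowski, A. Kotlorz and M. Kutschera, Acta Phys. Polon. B 22 (1991) 145; M. Buballa and S. Carignano, Prog. Part. Nucl. Phys. 81 (2015) 39.

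[10] D. Nickel, Phys. Rev. D 80 (2009) 074025, arXiv:0906.5295.

[11] I. Mardor and B. Svetitsky, Phys. Rev. D 44 (1991) 878; G. Lana and B. Svetitsky, arXiv:hep-ph/9210225.

[12] M. Thies, arXiv:2408.09803.

[13] R. F. Dashen, B. Hasslacher and A. Neveu, Phys. Rev. D 12 (1975) 2443.

[14] V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. 5 (1971) 280.

[15] S. Karlin and A. Novikoff, Pacific J. Math. 13 (1963) 1251.

[16] S. Carignano, M. Buballa and B.-J. Schaefer, Phys. Rev. D 90 (2014) 014033.
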